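\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hSigma}{\widehat\Sigma}
\newcommand{\hbeta}{\hat\beta}
\numberwithin{equation}{section}

\title{Distributed linear regression, one feature at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dobriban and Sheng determined how much accuracy is lost by averaging local least squares estimators when the dimension is proportional to the sample size. Their formulas rest on a deterministic equivalent for the inverse sample covariance matrix of elliptical data. We give a short, self-contained proof of this equivalent and of the formulas. We write a quadratic form in the inverse as a constrained minimum, impose the constraints one at a time, and lower the objective slightly at each step. Up to small errors, the minimum then moves as a martingale plus an explicit drift. The only result we quote in the proof is Burkholder's inequality. No Stieltjes transform, limiting spectral law, or bound on the smallest eigenvalue is needed.
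\end{abstract}

\section{Introduction}

When a dataset is spread over $k$ machines, a cheap way to fit a linear model is to run least squares on each machine and average the results. What does this cost in accuracy? Dobriban and Sheng \cite{DS} answered the question when the number of features $p$ is proportional to the number of samples $n$. For identically distributed samples with standard moment conditions, the ratio of the global to the distributed estimation error is asymptotically
$$\frac{n-kp}{n-p}.$$
They also treated elliptical data, in which each sample has its own scale, and found the corresponding limits for prediction and for confidence intervals.

Behind these limits is one fact about the sample covariance matrix $\hSigma$. Its inverse behaves like a multiple $e_p\Sigma^{-1}$ of the inverse population covariance, where $e_p$ solves a scalar equation. The proof in \cite{DS} takes an equivalent for the resolvent $(\hSigma-zI)^{-1}$ from the random matrix literature, and then uses further results on the spectrum to let $z\to0$.

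In this paper we prove the statement at $z=0$ directly, and deduce the efficiency formulas from it. The argument has three features.

\begin{enumerate}
\item {\bf It is elementary.} It consists of two update formulas for a constrained quadratic problem, one martingale inequality, and two short inductions. The equation for $e_p$ enters only as an initial condition, so its stability never has to be studied.

\item {\bf It needs no eigenvalue bound.} The random matrices that we update are bounded in norm by the largest scale, for every realization of the data. Invertibility of $\hSigma$ comes out of the proof.

\item {\bf It gives slightly more.} We obtain a finite sample bound. The entries need not be identically distributed. For the efficiencies, $\Sigma$ may be any positive definite matrix and the scales may approach zero.
\end{enumerate}

We reprove the deterministic equivalent of \cite[Section 4.2]{DS} and the five efficiency theorems of \cite[Section 5]{DS}. The iterative methods of that paper are a separate topic, which we do not address.

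\section{Some related work}

The derivation in \cite{DS} combines the resolvent equivalent of Rubio and Mestre \cite{RM}, the Bai--Yin theorem on the smallest eigenvalue \cite{BY}, and results on the limiting spectral equations \cite{PS,CH} that permit continuation to the origin. Stark and D\"ornemann \cite{SD} recently gave a counterexample to an averaging lemma used in \cite{RM}. They also gave a new proof of the resolvent equivalent for equal scales and $z\notin[0,\infty)$, based on Stieltjes transform estimates and leave-one-out averaging. Our proof is independent of both papers.

Several other routes lead to results of this kind. El Karoui \cite{EK} found the limit of quadratic forms in $\hSigma^{-1}$ for scale mixtures of Gaussians. Yaskov \cite{Y} gave a short proof of the Marchenko--Pastur law, which concerns the normalized trace of the resolvent at nonreal $z$. Deitmar \cite{D} treats general separable models at nonreal $z$, through a Gaussian calculation and a universality argument. Anisotropic local laws \cite{KY,MM} are much more precise than our bound, and have much longer proofs.

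The closest method is that of Cheng and Montanari \cite{CM}. They add the \emph{samples} one at a time while decreasing a regularization term, so that the resolvent is nearly a martingale. We borrow this idea of compensating each random update by a deterministic shift. It also underlies the barrier method \cite{BSS,SV} and the method of characteristics \cite{P,vSW}. Our contribution is to apply it to the \emph{features}, in the dual problem. The matrix being updated then stays bounded even when the regularization reaches zero, which is what makes the proof short. We are not aware of this argument in the literature.

The remaining ingredients are classical. The update for one constraint is that of recursive least squares \cite{Pl}. Processing the features in order goes back, for Gaussian data, to Bartlett's decomposition of a Wishart matrix \cite{B}.

\section{One-step weighted averaging: The efficiencies}
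\label{sec:setup}

We recall the framework of \cite{DS}. Let $Y=X\beta+\varepsilon$, where $X$ is $n\times p$ and the noise has mean zero and covariance $\sigma^2I_n$. Machine $i$ holds a block $X_i$ of $n_i$ rows and computes its least squares estimator $\hbeta_i$. These are combined as $\sum_iw_i\hbeta_i$, with $\sum_iw_i=1$.

To estimate $A\beta$ for a matrix $A\neq0$, put
$$a=\tr[(X^\top X)^{-1}A^\top A],\qquad a_i=\tr[(X_i^\top X_i)^{-1}A^\top A].$$
Given $X$, global least squares has mean squared error $\sigma^2a$, and the average has mean squared error $\sigma^2\sum_iw_i^2a_i$. The best weights are proportional to $1/a_i$. The relative efficiency is therefore
\begin{equation}\label{eq:eff}
E(A)=a\sum_{i=1}^k\frac1{a_i}.
\end{equation}
The choice $A=I_p$ gives the estimation efficiency $RE$. A row of $I_p$ gives the confidence interval efficiency $CE$, and $A=X$ gives the efficiency $FE$ for the regression function. The efficiencies for training error and for test error at a point $x_t$ are
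\begin{equation}\label{eq:pred}
IE=\frac{n-p}{n-2p+p/FE},\qquad OE=\frac{1+a}{1+(\sum_i1/a_i)^{-1}},
\end{equation}
where $A=x_t^\top$ in the second formula.

\section{Deterministic equivalents}

\subsection{A finite sample bound}

In the elliptical model, $X=\Gamma^{1/2}Z\Sigma^{1/2}$. Here $Z$ has independent entries of mean zero and variance one, and $\Gamma$ and $\Sigma$ are deterministic and positive definite. The eigenvalues $g_1,\dots,g_n$ of $\Gamma$ are the scales. Throughout, $1\le p<n$, and we write
$$S=Z^\top\Gamma Z,\qquad \hSigma=n^{-1}X^\top X=n^{-1}\Sigma^{1/2}S\Sigma^{1/2}.$$
Define $\tau>0$ by
\begin{equation}\label{eq:tau}
\tau=\tr\Big(\Gamma^{-1}+\frac p\tau I\Big)^{-1},\qquad\text{or equivalently}\qquad\sum_{l=1}^n\frac{g_l}{\tau+pg_l}=1.
\end{equation}
As a function of $\tau$, the sum decreases strictly from $n/p$ to $0$, so there is exactly one solution. Comparing each term with $1/n$ gives
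\begin{equation}\label{eq:taubounds}
(n-p)\min_lg_l\le\tau\le(n-p)\max_lg_l.
\end{equation}
In particular, $\tau=n-p$ when $\Gamma=I$.

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ and $\|\cdot\|_{\tr}$ for the Frobenius and trace norms, and $\|\cdot\|_r$ for the $L^r$ norm of a random variable.

\begin{theorem}[Finite sample equivalent]\label{thm:finite}
Let $r\ge2$ and $L\ge1$. Suppose that $\|Z_{lj}\|_{2r}\le L$ for all $l,j$, that $\|\Gamma\|\le L$, and that $n/\tau\le L$. Then for every deterministic $p\times p$ matrix $C$ with $\|C\|_{\tr}\le1$, and every $0<x\le1$,
$$\mathbb P\Big(S\text{ is singular, or }\big|\tr[C(\tau S^{-1}-I)]\big|>x\Big)\le c_0\,n^{1-r/2}x^{-r},$$
where $c_0$ depends only on $r$ and $L$.
\end{theorem}

The proof is in Appendix \ref{pf:finite}. The idea is as follows. For a unit vector $u$,
$$u^\top S^{-1}u=\min\{y^\top\Gamma^{-1}y:\ \zeta_j^\top y=u_j\text{ for }j=1,\dots,p\},$$
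where $\zeta_j$ is the $j$-th column of $Z$. We impose the constraints in order. If $m$ is the current minimizer, the next constraint raises the minimum by $(u_j-\zeta_j^\top m)^2/d_j$, where $d_j$ is a quadratic form in $\zeta_j$. The numerator has conditional mean $u_j^2+\|m\|^2$.

If $d_j\approx\tau$, we can cancel the term $\|m\|^2$ by subtracting $\|y\|^2/\tau$ from the objective. So we start from $\Gamma^{-1}+(p/\tau)I$ and subtract $I/\tau$ at every step. The same shift turns out to keep $d_j$ nearly constant, and \eqref{eq:tau} says that $d_1$ has mean $\tau$. After $p$ steps the objective is the right one, and the minimum is close to $\sum_ju_j^2/\tau=1/\tau$.

\subsection{The elliptical model}

Following \cite{DS}, write $A_n\asymp B_n$ if $\tr[C_n(A_n-B_n)]\to0$ almost surely, for every deterministic sequence $C_n$ of bounded trace norm.

\begin{theorem}[Deterministic equivalent in elliptical models, \cite{DS}]\label{thm:equiv}
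Let $n\to\infty$, and assume the following.
\begin{enumerate}
\item The entries of $Z$ have uniformly bounded moments of order $8+c$, for some $c>0$.
\item The eigenvalues of $\Sigma$ and $\Gamma$ lie in a fixed compact subset of $(0,\infty)$.
\item The ratio $\gamma_p=p/n$ satisfies $\limsup\gamma_p<1$.
\end{enumerate}
Then, almost surely, $\hSigma$ is invertible for all large $n$, and
$$\hSigma^{-1}\asymp e_p\Sigma^{-1},$$
where $e_p$ is the positive solution of $n^{-1}\tr[e_p\Gamma(I+\gamma_pe_p\Gamma)^{-1}]=1$.
\end{theorem}

The deduction from Theorem \ref{thm:finite} is in Appendix \ref{pf:equiv}.

The printed statement in \cite{DS} asks only that $\gamma_p$ be bounded away from zero and infinity. That paper assumes $n>p$ throughout, however, and its proof uses a limiting ratio below one. The third condition cannot be dropped. If $Z$ is Gaussian, $\Gamma$ and $\Sigma$ are identities, and $p=n-1$, then $e_p=n$, while $(\hSigma^{-1})_{11}$ is distributed as $n/\chi^2_2$.

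\section{Examples}
\label{sec:examples}

We now state the limits of the efficiencies. Fix $k$ and let $n\to\infty$. Let $\Gamma$ be diagonal, so that $X_i=\Gamma_i^{1/2}Z_i\Sigma^{1/2}$. We assume that:
\begin{enumerate}
\item The entries of $Z$ have uniformly bounded moments of order $8+c$, for some $c>0$.
\item The scales are positive and uniformly bounded above. The empirical distribution of the scales on machine $i$ converges weakly to a law $G_i$ with no atom at zero.
\item For each $i$, we have $p/n_i\to\gamma_i\in(0,1)$.
\end{enumerate}
These conditions follow from those of \cite[Section 5]{DS}, and place no restriction on $\Sigma\succ0$. They imply that $p/n\to\gamma=(\sum_i1/\gamma_i)^{-1}$, and that the distribution of all the scales tends to $G=\gamma\sum_iG_i/\gamma_i$. Let
$$\eta_G(x)=\E_G\frac1{1+xT},\qquad f(\gamma,G)=\eta_G^{-1}(1-\gamma),$$
and abbreviate $f=f(\gamma,G)$ and $f_i=f(\gamma_i,G_i)$.

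\subsection{Parameter estimation and confidence intervals}

\begin{theorem}[RE and CE, \cite{DS}]\label{thm:re}
Under the conditions above, for every deterministic sequence of nonzero matrices $A$, almost surely
$$E(A)\to f(\gamma,G)\sum_{i=1}^k\frac1{f(\gamma_i,G_i)}.$$
In particular, this is the limit of $RE$ and of $CE$. When $\Gamma=I$, it equals $(1-k\gamma)/(1-\gamma)$.
\end{theorem}

The proof is in Appendix \ref{pf:eff}. It shows that the error of least squares on machine $i$ is inversely proportional to that machine's value $\tau_i$ of \eqref{eq:tau}. The efficiency is thus close to $\sum_i\tau_i/\tau$, which for $\Gamma=I$ is $\sum_i(n_i-p)/(n-p)$.

\subsection{Regression function estimation and prediction}

Let the test point be $x_t=g_t^{1/2}\Sigma^{1/2}z_t$. Here $g_t>0$ is fixed, and $z_t$ is independent of $Z$. Its entries are independent and standardized, with uniformly bounded moments of some order greater than four.

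\begin{theorem}[FE, IE and OE, \cite{DS}]\label{thm:pred}
Under the conditions above, almost surely
$$FE\to F:=\sum_{i=1}^k\frac1{1+\big(\gamma^{-1}\E_GT-\gamma_i^{-1}\E_{G_i}T\big)f_i},$$
$$IE\to\frac{1-\gamma}{1-2\gamma+\gamma/F},\qquad OE\to\frac{1+g_tf}{1+g_t\big(\sum_i1/f_i\big)^{-1}}.$$
When $\Gamma=I$ and $g_t=1$, these three limits are
$$\frac{1-k\gamma}{1-\gamma},\qquad\Big(1+\frac{(k-1)\gamma^2}{(1-k\gamma)(1-\gamma)}\Big)^{-1},\qquad\Big(1+\frac{(k-1)\gamma^2}{1-k\gamma}\Big)^{-1}.$$
\end{theorem}

This is also proved in Appendix \ref{pf:eff}.

\appendix

\section{Proof of Theorem \ref{thm:finite}}
\label{pf:finite}

In this appendix, the constants in $O(\cdot)$ depend only on $r$ and $L$.

\subsection{Two standard lemmas}

We use Burkholder's inequality in the following form. For martingale differences $\xi_l$ and $r\ge2$,
\begin{equation}\label{eq:burk}
\Big\|\max_j\Big|\sum_{l\le j}\xi_l\Big|\Big\|_r\le c_r\Big(\sum_l\|\xi_l\|_r^2\Big)^{1/2}.
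\end{equation}
This is \cite[Theorems 2.2 and 2.10]{HH}, followed by the triangle inequality in $L^{r/2}$. It gives the usual bounds for linear and quadratic forms (compare \cite[Lemma B.26]{BS}).

\begin{lemma}[Linear and quadratic forms]\label{lem:forms}
Let $\zeta$ have independent entries $z_l$ of mean zero and variance one, with $\|z_l\|_{2r}\le L$. For a deterministic vector $v$ and a deterministic symmetric matrix $M$,
$$\|\zeta^\top v\|_r=O(\|v\|),\qquad\|\zeta^\top M\zeta-\tr M\|_r=O(\|M\|_F).$$
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:burk} with $\xi_l=v_lz_l$. For the second, take $\xi_l=M_{ll}(z_l^2-1)+2z_l\sum_{h<l}M_{lh}z_h$. By independence and the first bound, $\|\xi_l\|_r^2=O(\sum_{h\le l}M_{lh}^2)$.
\end{proof}

Next, let $D\succ0$, and let $\cH\subset\R^n$ be an affine subspace parallel to a linear subspace $V$. Let $m$ minimize $y^\top Dy$ over $\cH$, and let $Q=m^\top Dm$. Put $K=B(B^\top DB)^{-1}B^\top$, where the columns of $B$ are an orthonormal basis of $V$. Then:
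\begin{itemize}
\item $m$ is the unique point of $\cH$ with $Dm\perp V$;
\item $Kx$ is the unique point of $V$ with $DKx-x\perp V$;
\item $K\succeq0$, $\ker K=V^\perp$, $KDK=K$, and $\|K\|\le\|D^{-1}\|$.
\end{itemize}
Note that $K$ depends only on $D$ and $V$.

\begin{lemma}[Two updates]\label{lem:update}
(a) Suppose that $d=\zeta^\top K\zeta>0$. Adding the constraint $\zeta^\top y=b$ changes $(K,m,Q)$ to
$$K'=K-\frac{K\zeta\zeta^\top K}d,\qquad m'=m+\frac\rho dK\zeta,\qquad Q'=Q+\frac{\rho^2}d,\qquad\text{where }\rho=b-\zeta^\top m.$$
(b) Replacing $D$ by $D^+=D-\delta I\succ0$ changes $(K,m,Q)$ to a triple satisfying
$$K^+=K+\delta K^+K,\qquad m^+=m+\delta K^+m,\qquad Q^+=Q-\delta\,m^\top m^+.$$
\end{lemma}

\begin{proof}
(a) Let $V'=V\cap\zeta^\perp$. The stated vectors $K'x$ and $m'$ lie in $V'$ and in the new affine subspace, respectively. Both $\zeta$ and $DK\zeta-\zeta$ are orthogonal to $V'$, so $DK\zeta\perp V'$. Hence $DK'x-x$ and $Dm'$ are orthogonal to $V'$, as required. The value of $Q'$ follows from $m^\top DK\zeta=0$ and $KDK=K$.

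(b) The first formula is the resolvent identity for $B^\top DB$. For the second, note that $m^+-m\in V$, and that $D^+(m^+-m)-\delta m=D^+m^+-Dm$ is orthogonal to $V$. Finally, $Q^+=m^\top D^+m^+$ and $Q=m^\top Dm^+$, because $m^+-m\in V$.
\end{proof}

\subsection{Adding one feature at a time}

Let $\zeta_1,\dots,\zeta_p$ be the columns of $Z$, and let $u\in\R^p$ be a deterministic unit vector. For $0\le j\le p$, let $(K_j,m_j,Q_j)$ be the triple associated with
$$D_j=\Gamma^{-1}+\frac{p-j}\tau I,\qquad\cH_j=\{y:\ \zeta_l^\top y=u_l\text{ for }l\le j\},\qquad V_j=\{\zeta_1,\dots,\zeta_j\}^\perp.$$
The matrix $K_j$ is always defined and does not depend on $u$. If $\zeta_1,\dots,\zeta_j$ are linearly dependent, we set $m_j=0$ and $Q_j=\infty$. The triple depends only on the first $j$ columns. Since $D_j\succeq I/L$,
$$\|K_j\|\le L,\qquad\|m_j\|^2\le LQ_j.$$
At the start, $Q_0=0$, and $\tr K_0=\tau$ by \eqref{eq:tau}. At the end, if $S$ is invertible, then $m_p=\Gamma ZS^{-1}u$ and $Q_p=u^\top S^{-1}u$. We pass from $j-1$ to $j$ by Lemma \ref{lem:update}(a), followed by Lemma \ref{lem:update}(b) with $\delta=1/\tau$. Write
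$$d_j=\zeta_j^\top K_{j-1}\zeta_j,\qquad\rho_j=u_j-\zeta_j^\top m_{j-1},$$
$$N_j(u)=\sum_{l\le j}\big(\rho_l^2-u_l^2-\|m_{l-1}\|^2\big)\mathbf 1\{\tau Q_{l-1}\le2\}.$$

\paragraph{Step 1: The random errors.}
Let $\mathcal U$ be an orthonormal basis of eigenvectors of $(C+C^\top)/2$. Let $\Delta$ be the largest of the $3p+1$ numbers
$$n^{-1/2},\qquad\frac1n\big|\zeta_j^\top K_{j-1}^h\zeta_j-\tr K_{j-1}^h\big|\quad(j\le p,\ h=1,2),\qquad\max_j|N_j(u)|\quad(u\in\mathcal U).$$
Each has $L^r$ norm $O(n^{-1/2})$. For the quadratic forms, condition on the first $j-1$ columns and use Lemma \ref{lem:forms}, with $\|K_{j-1}^h\|_F\le L^2\sqrt n$. The $l$-th increment of $N(u)$ is
$$\big[(\zeta_l^\top m_{l-1})^2-\|m_{l-1}\|^2-2u_l\zeta_l^\top m_{l-1}\big]\mathbf 1\{\tau Q_{l-1}\le2\},$$
which has conditional mean zero. When the indicator is one, $\|m_{l-1}\|^2\le2L^2/n$. By Lemma \ref{lem:forms}, the increment has $L^r$ norm $O(n^{-1}+|u_l|n^{-1/2})$. The squares of these norms sum to $O(1/n)$, and \eqref{eq:burk} applies. Summing the $r$-th moments of all $3p+1$ numbers gives
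\begin{equation}\label{eq:Delta}
\E\Delta^r=O(n^{1-r/2}).
\end{equation}
The next two steps are deterministic.

\paragraph{Step 2: The denominators stay near $\tau$.}
Write $t_j=\tr K_j$. Fix $j$, let $K=K_{j-1}$, and let $K'$ be the matrix associated with $D_{j-1}$ and $V_j$. Put $\theta=\tr(K-K')$. By Lemma \ref{lem:update}(a),
$$K-K'\succeq0,\qquad\zeta_j^\top K^2\zeta_j=\theta d_j,\qquad0\le\theta\le L.$$
These also hold if $d_j=0$, since then $K\zeta_j=0$ and $K'=K$. Using Lemma \ref{lem:update}(b) twice,
$$t_j=\tr K'+\frac{\tr K'^2}\tau+\frac{\tr(K_jK'^2)}{\tau^2}.$$
The last term is $O(1/n)$, and $\tr K^2-\tr K'^2=\tr[(K-K')(K+K')]=O(1)$. Since $|\tr K^2-\theta d_j|\le n\Delta$, we get
$$t_j-t_{j-1}=-\theta+\frac{\tr K^2}\tau+O(1/n)=\theta\,\frac{d_j-\tau}\tau+O(\Delta).$$
Now $|d_j-t_{j-1}|\le n\Delta$, so
$$|t_j-\tau|\le(1+L^2/n)\,|t_{j-1}-\tau|+O(\Delta).$$
As $t_0=\tau$ and $(1+L^2/n)^p\le e^{L^2}$, iteration gives $t_j=\tau+O(n\Delta)$ for all $j$. Therefore
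\begin{equation}\label{eq:d}
d_j/\tau=1+O(\Delta)\qquad\text{for all }j\le p.
\end{equation}

\paragraph{Step 3: The minimum follows its drift.}
Suppose that $\Delta\le\Delta_0$, where $\Delta_0>0$ is a sufficiently small constant depending only on $r$ and $L$. By \eqref{eq:d}, every $d_j$ is at least $\tau/2$. Thus $\zeta_j\notin\ker K_{j-1}=\operatorname{span}(\zeta_1,\dots,\zeta_{j-1})$ for every $j$, and $S$ is invertible.

Fix $u\in\mathcal U$, and consider a step $l$ with $\tau Q_{l-1}\le2$. Let $m=m_{l-1}$, and let $m'$ be the minimizer between the two updates. Lemma \ref{lem:update} gives
$$\tau(Q_l-Q_{l-1})=\frac\tau{d_l}\rho_l^2-m'^\top m_l,\qquad\|m'-m\|^2\le\frac{L\rho_l^2}{d_l},\qquad\|m_l-m'\|\le\frac L\tau\|m'\|.$$
Put $s=|\rho_l|+n^{-1/2}$. Then $\|m\|=O(s)$, and both $m'$ and $m_l$ are within $O(s/\sqrt n)$ of $m$. Hence $m'^\top m_l=\|m\|^2+O(s^2/\sqrt n)$. Together with \eqref{eq:d} and $\Delta\ge n^{-1/2}$, this yields
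\begin{equation}\label{eq:step}
\tau(Q_l-Q_{l-1})=\rho_l^2-\|m_{l-1}\|^2+O\big(\Delta(\rho_l^2+1/n)\big).
\end{equation}

We show by induction that $\tau Q_j\le2$ for all $j$. This is true for $j=0$. If it holds for all indices below $j$, the indicators in $N_j(u)$ equal one, so
$$\sum_{l\le j}\big(\rho_l^2-\|m_{l-1}\|^2\big)=\sum_{l\le j}u_l^2+N_j(u).$$
In particular, $\sum_{l\le j}\rho_l^2\le2L^2+1+\Delta=O(1)$. Summing \eqref{eq:step} over $l\le j$ gives
$$\tau Q_j=\sum_{l\le j}u_l^2+O(\Delta),$$
with a constant that does not depend on $j$. The right side is at most $2$ if $\Delta_0$ is small enough, which completes the induction. At $j=p$ we obtain
$$\tau\,u^\top S^{-1}u=1+O(\Delta)\qquad\text{for every }u\in\mathcal U.$$

\paragraph{Step 4: Conclusion.}
Write $(C+C^\top)/2=\sum_{u\in\mathcal U}\lambda_uuu^\top$, where $\sum_u|\lambda_u|\le\|C\|_{\tr}\le1$. If $\Delta\le\Delta_0$, then $S$ is invertible and, by symmetry of $S$,
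$$\tr[C(\tau S^{-1}-I)]=\sum_u\lambda_u\big(\tau\,u^\top S^{-1}u-1\big)=O(\Delta).$$
Since $x\le1$, the event in the theorem forces $\Delta>c_1x$, for some $c_1=c_1(r,L)>0$. Markov's inequality and \eqref{eq:Delta} give the stated bound. \qed

\section{Proof of Theorem \ref{thm:equiv}}
\label{pf:equiv}

Substituting $e_p=n/\tau$ turns the equation for $e_p$ into \eqref{eq:tau}. By \eqref{eq:taubounds}, $n/\tau$ is bounded. We may therefore apply Theorem \ref{thm:finite} with $r=4+c/2$ and a fixed $L$. Its bound is then summable in $n$. By the Borel--Cantelli lemma, almost surely $S$ is eventually invertible, and $\tau S^{-1}\asymp I$. Finally,
$$\tr\big[C_n(\hSigma^{-1}-e_p\Sigma^{-1})\big]=e_p\tr\big[\Sigma^{-1/2}C_n\Sigma^{-1/2}(\tau S^{-1}-I)\big],$$
and both $e_p$ and $\|\Sigma^{-1/2}C_n\Sigma^{-1/2}\|_{\tr}$ are bounded. \qed

\section{Proofs of Theorems \ref{thm:re} and \ref{thm:pred}}
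\label{pf:eff}

Let $S_i=Z_i^\top\Gamma_iZ_i$, and let $\tau_i$ solve \eqref{eq:tau} for $\Gamma_i$. If $G^{(n)}$ is the empirical distribution of all the scales, then \eqref{eq:tau} reads $\eta_{G^{(n)}}(p/\tau)=1-p/n$. The decreasing functions $\eta_{G^{(n)}}$ converge pointwise to $\eta_G$, which decreases continuously and strictly from $1$ to $0$. Evaluating them on either side of $f$ shows that $p/\tau\to f$. In the same way, $p/\tau_i\to f_i$. In particular, $n/\tau$ and $n_i/\tau_i$ are bounded.

Let $M\succeq0$ be a sequence of matrices independent of $Z_i$. Conditionally on $M\neq0$, apply Theorem \ref{thm:finite} to machine $i$, with $C=M/\tr M$ and $r=4+c/2$. Since $n_i$ is of order $n$, the Borel--Cantelli lemma gives, almost surely,
\begin{equation}\label{eq:rel}
\tr(MS_i^{-1})=(1+o(1))\frac{\tr M}{\tau_i}.
\end{equation}
This is trivial for $M=0$. It holds also for $S$ and $\tau$ when $M$ is independent of $Z$. Each efficiency now corresponds to a choice of $M$.

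\paragraph{Estimation and confidence intervals.}
Take $M=\Sigma^{-1/2}A^\top A\Sigma^{-1/2}$. Then $a=\tr(MS^{-1})$ and $a_i=\tr(MS_i^{-1})$. The factor $\tr M$ cancels in \eqref{eq:eff}, and
$$E(A)=(1+o(1))\sum_i\frac{\tau_i}\tau\to f\sum_i\frac1{f_i}.$$
For $\Gamma=I$, we have $\sum_i\tau_i/\tau=(n-kp)/(n-p)$. This proves Theorem \ref{thm:re}.

\paragraph{Regression function and training error.}
For $A=X$, we have $a=p$ and $a_i=p+\tr(MS_i^{-1})$, where $M=S-S_i$ is independent of $Z_i$. Let $\Gamma_{-i}$ be $\Gamma$ with its $i$-th block set to zero, so that $\tr M=\sum_j\zeta_j^\top\Gamma_{-i}\zeta_j$. By Lemma \ref{lem:forms},
$$\big\|p^{-2}\tr M-p^{-1}\tr\Gamma_{-i}\big\|_r=O(n^{-1/2}).$$
As $r>2$, this difference tends to zero almost surely. Because the scales are bounded, $p^{-1}\tr\Gamma_{-i}\to\gamma^{-1}\E_GT-\gamma_i^{-1}\E_{G_i}T$. So \eqref{eq:rel} gives
$$a_i/p\to1+\big(\gamma^{-1}\E_GT-\gamma_i^{-1}\E_{G_i}T\big)f_i,$$
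and $FE\to F$. The limit of $IE$ follows from \eqref{eq:pred}. Its denominator is positive, since either $\gamma<1/2$, or $k=1$ and $F=1$.

\paragraph{Test error.}
For $A=x_t^\top$, take $M=g_tz_tz_t^\top$. Lemma \ref{lem:forms}, with some $r>2$, shows that $\|z_t\|^2/p\to1$ almost surely. By \eqref{eq:rel}, $a\to g_tf$ and $a_i\to g_tf_i$. Substituting in \eqref{eq:pred} gives the limit of $OE$.

For $\Gamma=I$, the stated formulas follow from $f=\gamma/(1-\gamma)$, $f_i=\gamma_i/(1-\gamma_i)$, and $\sum_i1/f_i=1/\gamma-k$. This proves Theorem \ref{thm:pred}. \qed

\end{document}
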